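\documentclass[12pt,onecolumn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{{\sl Proof\/}:\ \ }{\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{On the Optimal Secret Diversity-Multiplexing Tradeoff of MIMO Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal secret diversity-multiplexing tradeoff (DMT) of the multiple-input multiple-output (MIMO) wiretap channel without transmitter channel state information is determined in two scenarios. In both, each eavesdropping antenna has its own strength, at most that of the destination. The first scenario is one-shot transmission. Here the optimal tradeoff is obtained from the Zheng--Tse curve by shortening its $i$th segment by the strength of the $i$th strongest eavesdropping antenna. In particular, the curve that Yuksel and Erkip computed for isotropic Gaussian codebooks cannot be beaten by any code. For general strengths, constant-power signaling falls short, and the optimum is reached by hopping among several power levels. The second scenario is automatic repeat request (ARQ) transmission. We find the optimal tradeoff for every number of rounds $L$. It equals the one-shot tradeoff at $1/L$ times the rate when $L$ is large enough, but, unlike the case without secrecy, it can be strictly smaller.
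\end{abstract}

\section{Background}
The secret DMT was introduced by Yuksel and Erkip \cite{YE} as the counterpart of the Zheng--Tse tradeoff \cite{ZT} for the wiretap channel \cite{Wyner}. Suppose the source, destination and eavesdropper have $m$, $n$ and $k$ antennas, all links have the same signal to noise ratio (SNR), and the source has no channel state information (CSI). They showed that isotropic Gaussian codebooks achieve the DMT of an $(m-k)\times(n-k)$ channel. Their result is restricted to these codebooks, and to our knowledge the optimum over all codes has remained open. Related work gives the secure degrees of freedom without eavesdropper CSI \cite{HY,MU} and studies the throughput of secure ARQ protocols \cite{TLSP,LSL}. Here, we determine the optimal secret DMT over all codes. We do so in a more general setting, which allows ARQ and colluding eavesdropping antennas with different path losses.

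All links are flat, Rayleigh-fading and quasi-static. In slot $t$ the source sends $\mathbf{x}_t\in\mathbb{C}^m$, and the destination and the $i$th eavesdropping antenna observe
\begin{align}
\mathbf{y}_t=\sqrt{\rho}\,H\mathbf{x}_t+\mathbf{n}_t,\qquad
z_{i,t}=\rho^{\alpha_i/2}\,\mathbf{g}_i^{\dagger}\mathbf{x}_t+\tilde n_{i,t},\quad 1\le i\le k. \label{eq:model}
\end{align}
The entries of $H\in\mathbb{C}^{n\times m}$, of $G=(\mathbf{g}_1,\ldots,\mathbf{g}_k)$ and of the noises are i.i.d.\ $\mathcal{CN}(0,1)$. The strengths satisfy $1\ge\alpha_1\ge\cdots\ge\alpha_k\ge0$. We put $p=\min\{m,n\}$, set $\alpha_i=0$ for $i>k$, and write $\alpha=(\alpha_1,\ldots,\alpha_p)$. The model of \cite{YE} is the case $\alpha_1=\cdots=\alpha_k=1$. The destination knows $H$, the eavesdropper knows $H$ and $G$, and the source knows neither.

We use the long-term static ARQ model of \cite{ECD}, with at most $L$ rounds of $T$ slots over one channel realization. The source maps a uniform message $W\in\W$ and private randomness to $X\in\mathbb{C}^{m\times LT}$, with $\E\|X\|_F^2\le LT$. After each round the destination returns an ACK or a NACK, based on $H$ and its past observations. We denote the number of rounds used by $K$ and the error probability by $P_E$. For a family of codes indexed by $\rho$, in which $T$ may depend on $\rho$, the multiplexing and diversity gains are
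\begin{align}
r\triangleq\lim_{\rho\to\infty}\frac{\log|\W|}{T\,\E[K]\log\rho},\qquad
d\triangleq\liminf_{\rho\to\infty}\frac{-\log P_E}{\log\rho}. \label{eq:gains}
\end{align}
Since NACKs may be forged, secrecy is required even when all $L$ rounds are sent. With $Z$ denoting the eavesdropper's observation of these rounds, we call the family \emph{secure} if
\begin{align}
I(W;Z|G)=o(T\log\rho). \label{eq:weak}
\end{align}
The optimal tradeoff $d^*(r,L)$ is the supremum of $d$ over secure families with multiplexing gain $r$.

Our converses assume only \eqref{eq:weak}, whereas our codes satisfy the much stronger condition
\begin{align}
\sup\{I(W;Z|G=G_0):\ \text{all columns of }G_0\text{ have norm}\le\log\rho\}\to0. \label{eq:strong}
\end{align}
The results therefore also hold when, as in \cite{YE}, a secrecy outage is counted as an error. Indeed, positive diversity in that sense implies \eqref{eq:weak}, and the channels excluded in \eqref{eq:strong} have probability smaller than any power of $\rho$.

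Section~\ref{sec:one} treats one-shot transmission, and Section~\ref{sec:arq} treats ARQ. Section~\ref{sec:conc} concludes. The body of the paper explains the idea behind each result, and the complete proofs are in the Appendix.

\section{The MIMO Wiretap Channel}\label{sec:one}
We reach the main result of this section in three steps. Lemma~\ref{lem:profile} lists constraints that every secure family obeys. Lemma~\ref{lem:code} analyzes a class of codes. Theorem~\ref{thm:one} shows that the two meet when $L=1$. Both lemmas are stated for general $L$, since we use them again in Section~\ref{sec:arq}.

A fading state is a vector in $\B\triangleq\{\beta:1\ge\beta_1\ge\cdots\ge\beta_p\ge0\}$, and it means that the $i$th eigenmode of $H$ has SNR $\rho^{\beta_i}$. Its probability has exponent \cite{ZT}
\begin{align}
\omega(\beta)\triangleq\sum_{i=1}^p\omega_i(1-\beta_i),\qquad \omega_i\triangleq m+n+1-2i. \label{eq:omega}
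\end{align}
We write $|\beta|=\sum_i\beta_i$ and denote the $i$th unit vector by $e_i$. Inequalities between vectors are coordinatewise, and vectors of length $p$ are padded with zeros to length $m$ when needed.

\begin{lemma}\label{lem:profile}
For every secure family with $r>0$ and $d>0$ there are functions $F\ge f$ on $\mathbb{R}^m$ such that the following hold, with $J\triangleq F-f$ and any $\delta\ge0$.
\begin{enumerate}
\item[(a)] $F$ and $f$ are symmetric and nondecreasing. Raising one coordinate by $\delta$ raises each of them by at most $L\delta$.
\item[(b)] If $b\le b'$ and $b_i=b'_i$, then $F(b+\delta e_i)-F(b)\ge F(b'+\delta e_i)-F(b')$.
\item[(c)] If $b_i\ge b_l$, then $F(b+\delta e_i)\ge F(b+\delta e_l)$ and $f(b+\delta e_i)\ge f(b+\delta e_l)$.
\item[(d)] $J(\alpha)=0$.
\item[(e)] If $\beta\in\B$ and $J(\beta)<r$, then $d\le\omega(\beta)$.
\item[(f)] $J(\beta)\ge r-\sum_{i=1}^p(1-\beta_i)$ for every $\beta\in\B$.
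\end{enumerate}
\end{lemma}
\begin{proof}(Sketch)
$F(b)$ is the normalized information about $X$ at a receiver whose eigenmodes have SNRs $\rho^{b_i}$ and uniformly random directions. The function $f(b)$ is the same quantity given $W$, so $J(b)$ is the information about $W$. Part (d) is the statistical equivalence argument familiar from channels without transmitter CSI \cite{HJSV}. Part (c) says that strengthening a strong eigenmode reveals at least as much as strengthening a weak one. It is in the spirit of Marstrand's projection theorem \cite{Mar} and the sum-set inequalities of \cite{DJ}, and we prove it directly. Parts (e) and (f) come from Fano's inequality.
\end{proof}

In our \emph{power hopping} codes, slot $t$ has power $\rho^{-s_t}$, where the back-off $s_t\in[\alpha_p,1]$ is fixed in advance. Each slot carries just enough fresh randomness to saturate the eavesdropper. In state $\beta$, a slot with back-off $s$ then offers the secret rate $u_\beta(s)^+$, where
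\begin{align}
u_\beta(s)\triangleq\sum_{i=1}^p(\beta_i-s)^+-\sum_{i=1}^p(\alpha_i-s)^+. \label{eq:u}
\end{align}
In the typical state $\beta=(1,\ldots,1)$ this rate is
\begin{align}
c(s)\triangleq\sum_{i=1}^p\big(1-\max\{\alpha_i,s\}\big)\le c(\alpha_p)=\sum_{i=1}^p(1-\alpha_i)\triangleq r_{\max}. \label{eq:c}
\end{align}

\begin{lemma}\label{lem:code}
Fix $r>0$, $T$ and $s_1,\ldots,s_{LT}\in[\alpha_p,1]$. If $L\ge2$, assume that $\sum_{t=1}^Tc(s_t)>rT$. Then there are families with round length $T$ and multiplexing gain $r$ that satisfy \eqref{eq:weak} and \eqref{eq:strong}, and whose diversity gains come arbitrarily close to
\begin{align}
\min_{\beta\in\B}\Big\{\omega(\beta)+\Big(\sum_{t=1}^{LT}u_\beta(s_t)^+-rT\Big)^+\Big\}. \label{eq:exp}
\end{align}
\end{lemma}
\begin{proof}(Sketch)
Secrecy follows from channel resolvability \cite{HV}, made uniform in $G$ by quantization as in \cite{HY}. The randomness is renewed in every slot (compare the per-round dummy messages of \cite{LSL}), and the destination does not have to decode it. ACKs are generated by a bounded distance test, as in \cite{ECD,AES}, so the first round determines the throughput and all $L$ rounds determine the error probability.
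\end{proof}

Let $d_\alpha(r)$ be the piecewise linear function joining the points
\begin{align}
(r_j,d_j)\triangleq\Big(\sum_{i\le j}(1-\alpha_i),\ \sum_{j<i\le p}\omega_i(1-\alpha_i)\Big),\qquad j=0,\ldots,p. \label{eq:corners}
\end{align}
Its $j$th segment has slope $-\omega_j$, as in the Zheng--Tse curve, but width $1-\alpha_j$ instead of $1$.

\begin{theorem}\label{thm:one}
The optimal secret DMT of the MIMO wiretap channel is
\begin{align}
d^*(r,1)=d_\alpha(r)\quad\text{for}\quad 0<r<r_{\max},
\end{align}
and it is zero for $r>r_{\max}$. Power hopping codes approach this tradeoff at every block length $T\ge m+n-1$.
\end{theorem}
\begin{proof}(Sketch)
In a state $\beta\ge\alpha$, the destination can learn only what it hears in excess of the eavesdropper, namely $|\beta|-|\alpha|$. This gives the converse. To achieve the $j$th segment, we give a fraction $\omega_i/\omega_j$ of the slots a power of at least $\rho^{-\alpha_i}$, for each $i\ge j$. This allocation ensures that no outage state is more likely than the one used in the converse.
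\end{proof}

When $\alpha_1=\cdots=\alpha_k=1$ and $k<p$, the corner points are $(j,(m-k-j)(n-k-j))$. So the curve of \cite{YE} is optimal among all codes.

For other strengths, power hopping matters. Take $m=n=3$, $k=2$ and $\alpha_1=\alpha_2=1/2$, so that $d_\alpha(r)=5-5r$ for $r\le1/2$. This is achieved by sending one slot in five at full power and the other four at power $\rho^{-1/2}$. Suppose instead that all slots share one back-off $s$, as in an isotropic Gaussian codebook of constant power. Then $u_\beta(s)=0$ for $\beta=(1-s,s,s)$ if $s\le1/2$, and for $\beta=(s,s,s)$ otherwise. Both states have $\omega(\beta)\le4.5$, so \eqref{eq:exp} is at most $4.5$ however small $r$ is.

\section{The ARQ MIMO Wiretap Channel}\label{sec:arq}
Without secrecy, $L$ rounds of ARQ divide the rate by $L$ as far as diversity is concerned \cite{ECD}. With secrecy there is a conflict. High throughput requires a loud first round. Loud slots, however, must be filled with randomness, which hurts the destination in a deep fade. We therefore choose the power levels of the first round for throughput and use the later rounds to correct the mix.

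Let $\mathcal{M}_r$ be the set of measures $\mu=\mu_1+(L-1)\mu_2$, where $\mu_1$ and $\mu_2$ are probability measures on $[\alpha_p,1]$ and $\int c\,d\mu_1\ge r$. Here $\mu_1$ is the distribution of back-offs in the first round, and $\mu_2$ is their distribution in the later rounds. Define the convex function
\begin{align}
\Psi_r(\beta)\triangleq\max_{\mu\in\mathcal{M}_r}\int u_\beta(s)^+\,d\mu(s). \label{eq:psi}
\end{align}

\begin{theorem}\label{thm:arq}
For every $L\ge1$, the optimal secret DMT of the ARQ MIMO wiretap channel is
\begin{align}
d^*(r,L)=\min\{\omega(\beta):\beta\in\B,\ \Psi_r(\beta)\le r\}\quad\text{for}\quad 0<r<r_{\max}, \label{eq:arq}
\end{align}
and it is zero for $r>r_{\max}$. Power hopping codes approach this tradeoff as $T$ grows.
\end{theorem}
\begin{proof}(Sketch)
Achievability follows from Lemma~\ref{lem:code} and the minimax theorem. For the converse, statistical equivalence no longer suffices, because the critical state may be stronger than the eavesdropper in some eigenmodes and weaker in others. We use parts (b) and (c) of Lemma~\ref{lem:profile} to extract, from an arbitrary code, a measure that plays the role of its back-off distribution. We then show that this measure lies in $\mathcal{M}_r$ and bounds the information available in the critical state.
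\end{proof}

\begin{corollary}\label{cor:arq}
For $0<r<r_{\max}$ we have $d^*(r,L)\le d_\alpha(r/L)$. Equality holds if
\begin{align*}
L\ge\frac{m+n-1}{|m-n|+1},
\end{align*}
and it holds for every $L$ if all $\alpha_i\in\{0,1\}$. In these cases any $T$ with $LT\ge m+n-1$ suffices.
\end{corollary}

The inequality can be strict. Take $m=n=7$, $k=6$, $\alpha_1=\cdots=\alpha_6=1/2$, $L=2$ and $r=3.95$, and consider $\beta=(1,1,1,1,\frac12,\frac49,0)$. Then $u_\beta(s)^+\le\min\{2,\frac{35}{18}+\frac s9\}$. Since $c(s)\le4-s$, every admissible $\mu_1$ has mean at most $0.05$. Hence $\Psi_r(\beta)\le1.95+2=r$, and
\[
d^*(r,2)\le\omega(\beta)=31/6<5.175=d_\alpha(r/2).
\]

\section{Conclusions}\label{sec:conc}
We determined the optimal secret DMT of the MIMO wiretap channel without transmitter CSI, with and without ARQ. For an eavesdropper as strong as the destination, the tradeoff of isotropic Gaussian codebooks is the best possible. For weaker eavesdropping antennas, the optimum is reached by varying the power within the codeword. With ARQ, the power needed in the first round can cost diversity, and this cost disappears once enough rounds are allowed. We have not addressed block lengths below $m+n-1$ in the one-shot case, or ARQ models in which secrecy is required only of the rounds actually requested.

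\section{Appendix}
We first fix some notation. Logarithms are natural. We write $g(\rho)\doteq\rho^b$ if $\log g(\rho)/\log\rho\to b$, and $\dot\le$ has the corresponding meaning. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum, and $\preceq$ is the positive semidefinite order.

Let $\sigma_1\ge\cdots\ge\sigma_p$ be the singular values of $H$. Its unitary matrix $V$ of right singular vectors can be taken Haar distributed and independent of the $\sigma_i$. By \cite[Lemma 3 and the proof of Theorem 4]{ZT}, for fixed $b_1\ge\cdots\ge b_p\ge0$,
\begin{align}
\Pr\{\rho\sigma_i^2\le\rho^{b_i}\text{ for all }i\}\doteq\rho^{-\sum_i\omega_i(1-b_i)^+}. \label{eq:zt}
\end{align}
Let $\beta_i(H)$ be $\log(\rho\sigma_i^2)/\log\rho$, truncated to $[0,1]$. Covering $\B$ by finitely many small cells and applying \eqref{eq:zt} gives, for continuous $g\ge0$,
\begin{align}
\E\,\rho^{-g(\beta(H))}\ \dot\le\ \rho^{-\min_{\B}(\omega+g)}. \label{eq:lap}
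\end{align}
Finally, if $\mu$ is a measure on $[0,1]$ with distribution function $A(y)=\mu([0,y])$, then $\int(b-s)^+d\mu(s)=\int_0^bA(y)\,dy$. Hence, with oriented integrals,
\begin{align}
\int u_\beta\,d\mu=\sum_{i=1}^p\int_{\alpha_i}^{\beta_i}A(y)\,dy. \label{eq:cdf}
\end{align}

\subsection{Proof of Lemma~\ref{lem:profile}}
For an $m\times m$ matrix $S\succeq0$, let $Y_S=S^{1/2}X+N$, where $N$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries. By sufficiency, an observation $CX+N$ is equivalent to $Y_{C^\dagger C}$. Likewise, $Y_S$ and $Y_D$ with independent noises are together equivalent to $Y_{S+D}$.

Let $\Phi(S)$ stand for either $I(X;Y_S)$ or $I(X;Y_S|W)$. The difference of these two quantities is $I(W;Y_S)$, and all three are nondecreasing in $S$. The increment $\Phi(S+D)-\Phi(S)$ equals $h(Y_D|Y_S)-h(N)$, with additional conditioning on $W$ in the second case. Since conditioning reduces entropy,
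\begin{align}
\Phi(S'+D)-\Phi(S')\le\Phi(S+D)-\Phi(S)\quad\text{for}\quad S\preceq S'. \label{eq:sub}
\end{align}
If $S$ is invertible, then $Y_D-D^{1/2}S^{-1/2}Y_S$ is Gaussian noise whose columns have covariance $I+D^{1/2}S^{-1}D^{1/2}$. Thus
\begin{align}
\Phi(S+D)-\Phi(S)\le LT\log\frac{\det(S+D)}{\det S}. \label{eq:lip}
\end{align}
The power constraint gives $\Phi(I)\le LT$.

For $b\in\mathbb{R}^m$ and unitary $V$, let $S_V(b)=V\,\mathrm{diag}(\rho^{b_1},\ldots,\rho^{b_m})V^\dagger$. Define $F_\rho(b)$ and $f_\rho(b)$ as the Haar averages of $\Phi(S_V(b))/(T\log\rho)$ for the first and second choice of $\Phi$, respectively, and put $J_\rho=F_\rho-f_\rho$. These functions satisfy (a) by Haar invariance and \eqref{eq:lip}, and (b) by \eqref{eq:sub}. They tend to zero at $b=0$. By the Arzel\`a--Ascoli theorem, they converge locally uniformly along some sequence $\rho\to\infty$. We call the limits $F$ and $f$ and work along this sequence from now on. Parts (a) and (b) pass to the limit.

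\emph{Part (c).} The argument is the same for $F$ and $f$. Let $i\ne l$ and $b_i\ge b_l$. Put $a=\rho^{b_i}$, $a'=\rho^{b_l}$ and $\lambda=\rho^\delta$, and let $v,v'$ be columns $i$ and $l$ of $V$. Define
\[
\tilde v=v+\sqrt{a'/a}\,v',\qquad D_1=\lambda a\,vv^\dagger,\qquad D_2=\lambda a\,\tilde v\tilde v^\dagger,\qquad S=S_V(b).
\]
Let $V'$ be obtained from $V$ by the rotation of columns $i$ and $l$ that turns $v$ into $\tilde v/\|\tilde v\|$. This multiplies $V$ on the right by a fixed matrix, so $V'$ is Haar distributed. We claim that
\begin{gather*}
S+D_1\preceq2S_V(b+\delta e_i),\qquad S+D_2\preceq9S_{V'}(b+\delta e_i),\\
S_V(b+\delta e_i+\delta e_l)\preceq3(S+D_1+D_2).
\end{gather*}
The first relation is clear. For the second, let $\Pi$ project onto the span of $v$ and $v'$. Since $a\,vv^\dagger\preceq2a\,\tilde v\tilde v^\dagger+2a'v'v'^\dagger$, the part of $S+D_2$ in this plane is at most $(\lambda+2)a\,\tilde v\tilde v^\dagger+3a'\Pi$. Now use $\|\tilde v\|^2\le2$, $a'\le a$ and $\lambda\ge1$. The third relation follows from
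\[
\lambda a'v'v'^\dagger=\lambda a(\tilde v-v)(\tilde v-v)^\dagger\preceq2D_1+2D_2.
\]

By \eqref{eq:sub}, $\Phi(S+D_1)+\Phi(S+D_2)\ge\Phi(S)+\Phi(S+D_1+D_2)$. By \eqref{eq:lip}, multiplying the argument of $\Phi$ by a constant changes $\Phi$ by $O(T)$. Averaging over $V$ and passing to the limit, we get
\begin{align}
2F(b+\delta e_i)\ge F(b)+F(b+\delta e_i+\delta e_l)\quad\text{whenever}\quad b_i\ge b_l. \label{eq:diamond}
\end{align}
Let $F^\eta$ be the convolution of $F$ with a smooth probability density supported on $[-\eta,\eta]^m$. It satisfies \eqref{eq:diamond} whenever $b_i-b_l\ge2\eta$. Letting $\delta\to0$ gives $\partial_iF^\eta\ge\partial_lF^\eta$ in this region. Letting $\eta\to0$ and using symmetry, we find that $F$ is a nondecreasing function of $|b_i-b_l|$ when $b_i+b_l$ and the other coordinates are held fixed. This implies (c).

\emph{Part (d).} Let $q=\min\{k,p\}$. The Gram--Schmidt process gives $(\mathbf{g}_1,\ldots,\mathbf{g}_q)=(v_1,\ldots,v_q)R$. Here $R$ is upper triangular, and the $v_i$ are the first columns of a Haar unitary $V$ independent of $R$. Each $v_i$ is a combination of $\mathbf{g}_1,\ldots,\mathbf{g}_i$, so by the Cauchy--Schwarz inequality
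\[
v_iv_i^\dagger\preceq\|R^{-1}\|^2\sum_{l\le i}\mathbf{g}_l\mathbf{g}_l^\dagger.
\]
The event $q\|R^{-1}\|^2\le1$ has a probability $\pi_0>0$ that does not depend on $\rho$. On this event, because the $\alpha_i$ are nonincreasing,
\[
S_V(\alpha)\preceq I+\sum_{l\le k}\rho^{\alpha_l}\mathbf{g}_l\mathbf{g}_l^\dagger.
\]
The sum on the right describes the eavesdropper's observation, and the term $I$ adds at most $LT$ to her information. Hence $\pi_0J_\rho(\alpha)\,T\log\rho\le I(W;Z|G)+LT$, and \eqref{eq:weak} gives $J(\alpha)=0$.

\emph{Part (e).} Condition on the event in \eqref{eq:zt} with $b=\beta$. Then $V$ is still Haar distributed and $\rho H^\dagger H\preceq S_V(\beta)$. So even all $L$ rounds give the destination at most $J_\rho(\beta)\,T\log\rho$ nats about $W$. Since $\E[K]\ge1$, we have $\log|\W|\ge(r-o(1))T\log\rho$. By Fano's inequality, the conditional error probability is at least $1-J(\beta)/r-o(1)$, which is bounded away from zero. Now \eqref{eq:zt} gives $d\le\omega(\beta)$.

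\emph{Part (f).} Let $\kappa=\sum_i(1-\beta_i)$. We may assume $r>\kappa$. Give the destination the extra observation $\tilde Y=Y_{S_V(\beta)}$ of all $L$ rounds, with independent noise, where $V$ belongs to $H$ and is included in all conditioning on $H$. Let $Y_\ell$ be the destination's own observation in round $\ell$ if $K\ge\ell$, and a blank otherwise. By Fano's inequality and the chain rule,
\begin{align*}
(1-P_E)\log|\W|-\log2\le J_\rho(\beta)\,T\log\rho+\sum_{\ell=1}^LI(X;Y_\ell|\tilde Y,Y_1,\ldots,Y_{\ell-1},H).
\end{align*}
The event $K\ge\ell$ is determined by $H,Y_1,\ldots,Y_{\ell-1}$, and it is independent of the noises of round $\ell$. On this event, subtract from $Y_\ell$ the corresponding columns of $\sqrt\rho\,HS_V(\beta)^{-1/2}\tilde Y$. Only noise remains, and as in \eqref{eq:lip} the $\ell$th term is at most
\[
T\,\E\Big[1\{K\ge\ell\}\sum_{i=1}^p\log(1+\rho^{1-\beta_i}\sigma_i^2)\Big]\le\kappa\Pr\{K\ge\ell\}\,T\log\rho+O(T).
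\]
Since $d>0$, we have $P_E\to0$. Summing over $\ell$ and dividing by $T\log\rho$ gives $J_\rho(\beta)\ge\E[K](r-\kappa)-o(1)$. As $\E[K]\ge1$, this proves (f).

\subsection{Proof of Lemma~\ref{lem:code}}
We define a random ensemble, bound its leakage and its error probability, and then select one good code from it.

Fix a small $\epsilon\in(0,1)$ and let $|\W|=\lceil\rho^{rT}\rceil$. Put $a_t=\sum_{i\le p}(\alpha_i-s_t)^+$. Since $s_t\ge\alpha_p$, this equals the same sum over all $k$ eavesdropping antennas. For each message $w$ and slot $t$, draw a bin of $B_t=\lceil\rho^{a_t+\epsilon}\rceil$ vectors uniformly from the ball of radius $\rho^{-s_t/2}$ in $\mathbb{C}^m$. All draws are independent. To send $w$, the source picks a uniform element of its bin, independently in each slot. The power constraint holds.

\emph{Secrecy.} Fix $w$, $t$ and a matrix $G_0$ as in \eqref{eq:strong}. Let $P$ be the density of the eavesdropper's observation in slot $t$ given $w$. Let $Q$ be its ensemble average, which does not depend on $w$. At each point $z$, $P(z)$ is an average of $B_t$ i.i.d.\ variables in $[0,1]$ with mean $Q(z)$, so
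\[
\E|P(z)-Q(z)|\le\sqrt{Q(z)/B_t}.
\]
The set $\{z:|z_i|\le2\rho^{(\alpha_i-s_t)^+/2}\log\rho\text{ for all }i\}$ has volume $\doteq\rho^{a_t}$. Each of $P$ and $Q$ puts mass at most $ke^{-\log^2\rho}$ outside it. Integrating over this set with the Cauchy--Schwarz inequality gives $\E\|P-Q\|_1\ \dot\le\ \rho^{-\epsilon/2}$.

Changing one vector of the bin changes $\|P-Q\|_1$ by at most $2/B_t$. By the bounded differences inequality \cite{McD}, this distance exceeds its mean by more than $\rho^{-\epsilon/4}$ with probability at most $\exp(-\rho^{\epsilon/2}/2)$. Moreover, moving $G_0$ by $\rho^{-1}$ moves $P$ and $Q$ by $O(\rho^{-1/2})$ in $L^1$, by Pinsker's inequality. Take a union bound over $w$, $t$ and a $\rho^{-1}$-net of matrices $G_0$, which involves polynomially many events. With probability tending to one, $\|P-Q\|_1\le\rho^{-\epsilon/5}$ for all $w$, $t$ and $G_0$.

The slots are independent given $W$ and $G$. For such a codebook, $Z$ can therefore be coupled with a variable $Z'$ that is independent of $W$, so that $\Pr\{Z\ne Z'\}\le\xi\triangleq LT\rho^{-\epsilon/5}$. Revealing whether $Z=Z'$ shows that
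\[
I(W;Z|G=G_0)\le h_2(\xi)+\xi\log|\W|\to0,
\]
where $h_2$ is the binary entropy function. This is \eqref{eq:strong}. The excluded matrices contribute at most their probability times $\log|\W|$, so $I(W;Z|G)\to0$ as well.

\emph{Decoding.} A message \emph{passes} slot $t$ if its bin contains a vector $\mathbf{x}$ with $\|\mathbf{y}_t-\sqrt\rho H\mathbf{x}\|\le\log\rho$. After each round, the destination sends an ACK if exactly one message has passed all slots so far, and it outputs that message. If this never happens, it declares an error after round $L$.

The transmitted message passes all $LT$ slots, except with a probability smaller than any power of $\rho$. When it does, an error requires that a wrong message pass all $LT$ slots. Similarly, $K>1$ requires that a wrong message pass the first $T$ slots.

Condition on $H$ and on the received signal. The bins of a wrong message are independent of both. Express one of its vectors in the basis $V$. To pass, its $i$th coordinate must lie in a given disc of radius $\log\rho/(\sqrt\rho\,\sigma_i)$, for each $i\le p$. A ball in $\mathbb{C}^m$ fills a fraction $1/m!$ of the circumscribed polydisc, so this has probability at most
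\[
m!\,(\log\rho)^{2p}\rho^{-\sum_i(\beta_i-s_t)^+},\qquad\text{where }\beta=\beta(H).
\]
By a union bound over the bin, the message passes slot $t$ with probability $\dot\le\ \rho^{\epsilon-u_\beta(s_t)^+}$, uniformly in $H$. These events are independent across slots. A union bound over the messages and \eqref{eq:lap} show that the ensemble average of $P_E$ has an exponent of at least \eqref{eq:exp} minus $LT\epsilon$.

For $L\ge2$, the same argument bounds the exponent of $\Pr\{K>1\}$ from below by
\[
\min_{\beta\in\B}\Big\{\omega(\beta)+\Big(\sum_{t=1}^{T}u_\beta(s_t)^+-rT\Big)^+\Big\}-T\epsilon.
\]
The first term in the braces vanishes only at $\beta=(1,\ldots,1)$, where the second is positive by assumption. So the exponent is positive for small $\epsilon$.

By Markov's inequality, with probability at least $1/2$ both $P_E$ and $\Pr\{K>1\}$ are at most four times their ensemble averages. Hence some codebook has both properties and also meets the secrecy bound. For this codebook $\E[K]\to1$, so the multiplexing gain is $r$. Also $H(K)\to0$, so the average leakage still vanishes if the eavesdropper hears the feedback. Letting $\epsilon\to0$ completes the proof.

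\subsection{Proof of Theorem~\ref{thm:one}}
We prove the converse for general $L$. Consider a secure family with $d>0$. Parts (d) and (f) of Lemma~\ref{lem:profile}, with $\beta=\alpha$, give $r\le r_{\max}$. For $\beta\ge\alpha$, parts (a) and (d) give
\begin{align}
J(\beta)\le F(\beta)-f(\alpha)=F(\beta)-F(\alpha)\le L(|\beta|-|\alpha|). \label{eq:simple}
\end{align}
Let $\beta^{(j)}=(1,\ldots,1,\alpha_{j+1},\ldots,\alpha_p)$, with $j$ leading ones. Then $|\beta^{(j)}|-|\alpha|=r_j$ and $\omega(\beta^{(j)})=d_j$. Along the polygonal path through these points, $\omega(\beta)=d_\alpha(|\beta|-|\alpha|)$. Apply part (e) to points of the path with $|\beta|-|\alpha|<r/L$, and use the continuity of $d_\alpha$. This gives
\begin{align}
d^*(r,L)\le d_\alpha(r/L). \label{eq:outer}
\end{align}

Next we prove achievability for $L=1$. Choose $j$ with $r_{j-1}<r\le r_j$, and let $T\ge m+n-1$, so that $T\ge\omega_j$. Put
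\[
N_i=\lceil T\omega_i/\omega_j\rceil\quad\text{for }j\le i\le p,\qquad N_{p+1}=0.
\]
For $j\le i\le p$, assign the back-off $\alpha_i$ to $N_i-N_{i+1}$ slots. This uses $N_j=T$ slots in total. Let $\mu$ be the empirical distribution of the back-offs and $A$ its distribution function. Then $A(y)=1$ for $y\ge\alpha_j$. For $i>j$,
\begin{align*}
\omega_jA(y)&\ge\omega_jN_i/T\ge\omega_i&&\text{if }y\ge\alpha_i,\\
\omega_jA(y)&\le\omega_jN_{i+1}/T\le\omega_i&&\text{if }y<\alpha_i.
\end{align*}
The last inequality is trivial for $i=p$, and otherwise it follows from $\omega_jN_{i+1}/T\le\omega_{i+1}+1$.

By \eqref{eq:cdf}, $\omega(\beta)+\omega_j\int u_\beta\,d\mu$ is a sum of functions of the individual coordinates, and the $i$th of them has derivative $\omega_jA(\beta_i)-\omega_i$. For $i\le j$ this derivative is never positive. For $i>j$ it is nonpositive below $\alpha_i$ and nonnegative above. The sum is therefore minimized at $\beta^{(j)}$, where $\int u_\beta\,d\mu=r_j$. Hence, for all $\beta\in\B$,
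\begin{align}
\omega(\beta)+\omega_j\Big(\int u_\beta\,d\mu-r\Big)\ge d_j+\omega_j(r_j-r)=d_\alpha(r). \label{eq:lagr}
\end{align}
Since $u^+\ge u$ and $(Tz)^+\ge\omega_jz$ for every real $z$, the exponent \eqref{eq:exp} is at least $d_\alpha(r)$. Lemma~\ref{lem:code} completes the proof.

\subsection{Proof of Theorem~\ref{thm:arq}}
The case $r>r_{\max}$ was settled in the previous subsection. Fix $0<r<r_{\max}$, and for $r'\ge0$ let
\[
D(r')=\min\{\omega(\beta):\beta\in\B,\ \Psi_r(\beta)\le r'\}.
\]
The set $\mathcal{M}_r$ is nonempty, convex and weakly compact. The function $u_\beta(s)^+$ is convex in $\beta$ and Lipschitz in $(\beta,s)$, and $\Psi_r(\alpha)=0$. So $D$ is finite and convex, and hence continuous at $r$. We must show that $d^*(r,L)=D(r)$.

\emph{Achievability.} The point $\beta=\alpha$ is strictly feasible. Lagrange duality therefore gives $\nu\ge0$ such that $\omega(\beta)+\nu(\Psi_r(\beta)-r)\ge D(r)$ on $\B$. By the minimax theorem \cite{Sion}, there is a single $\mu=\mu_1+(L-1)\mu_2\in\mathcal{M}_r$ with
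\[
\omega(\beta)+\nu\Big(\int u_\beta^+\,d\mu-r\Big)\ge D(r)\quad\text{for all }\beta\in\B.
\]
Mix $\mu_1$ with an arbitrarily small point mass at $\alpha_p$. Since $c(\alpha_p)=r_{\max}>r$, this makes $\int c\,d\mu_1>r$. For large $T\ge\nu$, choose the back-offs of the first round so that their empirical distribution approximates $\mu_1$, and those of the later rounds so that theirs approximates $\mu_2$. The hypothesis of Lemma~\ref{lem:code} then holds. The resulting error in $\int u_\beta^+d\mu$ is small uniformly in $\beta$, so \eqref{eq:exp} is at least $D(r)$ minus an arbitrarily small amount.

\emph{Converse.} Consider a secure family with $d>0$, and let $F,f,J$ be as in Lemma~\ref{lem:profile}. Let $0<r'<r$, and let $\beta$ attain $D(r')$. We will show that
\begin{align}
J(\beta)\le\Psi_r(\beta). \label{eq:goal}
\end{align}
Then $J(\beta)<r$, so part (e) gives $d\le D(r')$, and letting $r'\to r$ finishes the proof. We establish \eqref{eq:goal} in four steps.

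\emph{Step 1: the shape of $\beta$.} Call an index $i$ \emph{high} if $\beta_i>\alpha_i$ and \emph{low} if $\beta_i<\alpha_i$. We claim that every high index precedes every low index, and that $|\beta|\ge|\alpha|$. In the perturbations below, the perturbed vector may be re-sorted. This leaves $u$ unchanged and does not increase $\omega$.

Suppose a low index $i$ precedes a high index $l$, and take such a pair with $l-i$ minimal. Then $\beta$ and $\alpha$ agree strictly between $i$ and $l$, and $\alpha_l<\beta_l\le\beta_i<\alpha_i$. The slope of $u_\beta$ at $s$ is the number of entries of $\alpha$ above $s$ minus the number of entries of $\beta$ above $s$. This slope is zero on $(\beta_l,\beta_i)$ and at most $-1$ on $(\alpha_l,\beta_l)$. In particular, $u_\beta(\alpha_l)>u_\beta(\beta_l)$.

Let $\beta'=\beta+\epsilon e_i-\epsilon e_l$, with $\epsilon$ small. Outside the interval $[\beta_l-\epsilon,\beta_i+\epsilon]$ we have $u_{\beta'}=u_\beta$. Inside it,
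\[
u_{\beta'}\le u_\beta(\beta_l)+(p+1)\epsilon\le u_\beta(\alpha_l).
\]
This interval lies to the right of $\alpha_l$, and $c$ is nonincreasing. So moving its mass to the point $\alpha_l$ maps $\mathcal{M}_r$ into itself. It follows that $\Psi_r(\beta')\le\Psi_r(\beta)$. But $\omega(\beta')<\omega(\beta)$, a contradiction.

Now suppose $|\beta|<|\alpha|$, and let $i$ be the last low index. Then $\beta$ and $\alpha$ agree after $i$, so $u_\beta(s)=|\beta|-|\alpha|<0$ for all $s\le\beta_i$. Raising $\beta_i$ slightly leaves $u_\beta^+$ unchanged and lowers $\omega$, again a contradiction. This proves the claim.

If there is no high index, then $\beta=\alpha$ and \eqref{eq:goal} follows from (d). From now on, let $j$ be the last high index.

\emph{Step 2: the randomness reaches the destination.} Starting from $\beta$, fill each low coordinate up to its value in $\alpha$, using mass taken from the excess of the high coordinates. By Step 1 there is enough excess, and each transfer goes from a larger coordinate to a smaller one without reversing their order. By (c), no transfer increases $f$. The resulting vector is at least $\alpha$, so $f(\beta)\ge f(\alpha)=F(\alpha)$. Together with (a), this gives
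\begin{align}
J(\beta)\le F(\beta)-F(\alpha)\le L\sum_{i\text{ high}}(\beta_i-\alpha_i)-\big[F(\alpha)-F(\alpha\wedge\beta)\big]. \label{eq:step2}
\end{align}

\emph{Step 3: a back-off distribution for an arbitrary code.} Define
\[
A(y)\triangleq\sup\Big\{\frac{F(\gamma+\delta e_l)-F(\gamma)}{\delta}:\ \gamma\ge\alpha,\ l\le p,\ \delta>0,\ \gamma_l+\delta\le y\Big\},
\]
where the supremum of the empty set is zero. The function $A$ is nondecreasing, takes values in $[0,L]$, and vanishes for $y\le\alpha_p$. We claim that
\begin{align}
J(\alpha\vee s)&\le\sum_{i=1}^p\int_{\alpha_i}^{\alpha_i\vee s}A(y)\,dy\quad\text{for }0\le s\le1, \label{eq:upperA}\\
F(\alpha)-F(\alpha\wedge\beta)&\ge\sum_{i\text{ low}}\int_{\beta_i}^{\alpha_i}A(y)\,dy. \label{eq:lowerA}
\end{align}
In \eqref{eq:upperA}, the maximum with $s$ is taken in the first $p$ coordinates.

To prove \eqref{eq:upperA}, note that $J(\alpha\vee s)\le F(\alpha\vee s)-F(\alpha)$, as in \eqref{eq:simple}. Raise the coordinates one at a time in small steps. A step of length $\delta$ that ends at level $y$ adds at most $\delta A(y)$, and these Riemann sums converge to the stated integrals.

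To prove \eqref{eq:lowerA}, let $b\le\alpha$ satisfy $b_i\ge y$ and $b_i+\delta\le\alpha_i$. Let $\gamma\ge\alpha$ satisfy $\gamma_l+\delta\le y$. Then $\alpha_l<y<\alpha_i$, so $l\ne i$. Let $b'$ be $b$ with its $l$th coordinate raised to $\gamma_l$. Then $b\le b'\le\gamma$ and $b'_i\ge b'_l$. Applying (b), (c) and (b) in turn,
\begin{align}
F(b+\delta e_i)-F(b)&\ge F(b'+\delta e_i)-F(b')\nonumber\\
&\ge F(b'+\delta e_l)-F(b')\ge F(\gamma+\delta e_l)-F(\gamma). \label{eq:compare}
\end{align}
Take any difference quotient in the definition of $A(y)$, and split its step into many equal parts. One of the parts has a quotient that is at least as large. So \eqref{eq:compare} can be applied with arbitrarily short steps. Consequently, at points below $\alpha$, raising coordinate $i$ from $y$ to $y'\le\alpha_i$ adds at least $(y'-y)A(y)$ to $F$. Raising the low coordinates one at a time and passing to the limit of the Riemann sums gives \eqref{eq:lowerA}.

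\emph{Step 4: this distribution is admissible.} Let $\hat A(y)=A(y)$ for $y<\alpha_j$ and $\hat A(y)=L$ for $y\ge\alpha_j$, so that $\hat A\ge A$. After modification at countably many points, $\hat A$ is the distribution function of a measure $\mu$ of mass $L$ on $[\alpha_p,\alpha_j]$. Let $\mu_1$ be the probability measure with distribution function $\min\{\hat A,1\}$. Then $\mu-\mu_1$ is a nonnegative measure of mass $L-1$. Let $s=\inf\{y:\hat A(y)\ge1\}$. By \eqref{eq:cdf}, \eqref{eq:upperA} and part (f),
\[
\int c\,d\mu_1=\sum_{i=1}^p\int_{\alpha_i}^{\alpha_i\vee s}\hat A(y)\,dy+c(s)\ge J(\alpha\vee s)+c(s)\ge r.
\]
Thus $\mu\in\mathcal{M}_r$. By Step 1, $\alpha_i\ge\alpha_j$ for high $i$ and $\alpha_i\le\alpha_j$ for low $i$. So \eqref{eq:step2}, \eqref{eq:lowerA} and \eqref{eq:cdf} give
\[
J(\beta)\le L\sum_{i\text{ high}}(\beta_i-\alpha_i)-\sum_{i\text{ low}}\int_{\beta_i}^{\alpha_i}A(y)\,dy=\int u_\beta\,d\mu\le\Psi_r(\beta).
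\]
This is \eqref{eq:goal}, and the proof is complete.

\subsection{Proof of Corollary~\ref{cor:arq}}
The upper bound is \eqref{eq:outer}. For achievability, take the allocation from the proof of Theorem~\ref{thm:one}, with $LT$ slots in place of $T$ and rate $r/L$ in place of $r$. Put the slots with back-off $\alpha_p$ first.

If $L\ge\omega_1/\omega_p=(m+n-1)/(|m-n|+1)$, there are at least $LT\omega_p/\omega_j\ge T$ such slots. If all $\alpha_i\in\{0,1\}$, then $r_{j-1}<r_j$ forces $\alpha_j=\alpha_p=0$, so every slot has back-off $\alpha_p$. In both cases $\sum_{t\le T}c(s_t)=Tr_{\max}>rT$, and Lemma~\ref{lem:code} applies. By \eqref{eq:lagr} and $LT\ge\omega_j$, the exponent \eqref{eq:exp} is at least $d_\alpha(r/L)$.

\begin{thebibliography}{99}
\bibitem{YE} M. Yuksel and E. Erkip, ``Diversity-multiplexing tradeoff for the multiple-antenna wire-tap channel,'' \emph{IEEE Trans. Wireless Commun.}, 2011; arXiv:0906.4615.
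\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~5, 2003.
\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.
\bibitem{HY} X. He and A. Yener, ``MIMO wiretap channels with arbitrarily varying eavesdropper channel states,'' arXiv:1007.4801.
\bibitem{MU} P. Mukherjee and S. Ulukus, ``Secrecy in MIMO networks with no eavesdropper CSIT,'' arXiv:1610.03475.
\bibitem{TLSP} X. Tang, R. Liu, P. Spasojevi\'c, and H. V. Poor, ``On the throughput of secure hybrid-ARQ protocols for Gaussian block-fading channels,'' \emph{IEEE Trans. Inf. Theory}, 2009.
\bibitem{LSL} M. Le Treust, L. Szczecinski, and F. Labeau, ``Rate adaptation for secure HARQ protocols,'' \emph{IEEE Trans. Inf. Forensics Security}, 2018.
\bibitem{ECD} H. El Gamal, G. Caire, and M. O. Damen, ``The MIMO ARQ channel: Diversity-multiplexing-delay tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~8, 2006.
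\bibitem{HJSV} C. Huang, S. A. Jafar, S. Shamai, and S. Vishwanath, ``On degrees of freedom region of MIMO networks without channel state information at transmitters,'' \emph{IEEE Trans. Inf. Theory}, 2012.
\bibitem{Mar} J. M. Marstrand, ``Some fundamental geometrical properties of plane sets of fractional dimensions,'' \emph{Proc. London Math. Soc.}, 1954.
\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Sum-set inequalities from aligned image sets: Instruments for robust GDoF bounds,'' \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{HV} T. S. Han and S. Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, 1993.
\bibitem{AES} K. Azarian, H. El Gamal, and P. Schniter, ``On the optimality of the ARQ-DDF protocol,'' arXiv:cs/0602048.
\bibitem{McD} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}, 1989.
\bibitem{Sion} M. Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, 1958.
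\end{thebibliography}
\end{document}
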